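\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={15.5cm,25cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbf{C}}
\newcommand\D{\mathbf{D}}
\newcommand\W{\mathbf{W}}
\newcommand\F{\mathbf{F}}
\newcommand\Ho{\mathbf{Ho}}
\newcommand\AH{\mathbf{AH}}
\newcommand\sAH{\mathbf{sAH}}
\newcommand\Calg{\mathbf{C}^{*}}
\newcommand\Csep{\mathbf{sC}^{*}}
\newcommand\As{\mathfrak{A}}
\newcommand\T{\mathfrak{T}}
\newcommand\Co{\mathbb{C}}
\newcommand\Rl{\mathbb{R}}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}
\newcommand\Map{\mathrm{Map}}
\DeclareMathOperator*{\holim}{holim}

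\begin{document}

\title{Homotopical Algebra for the Strong Shape of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the separable $C^*$-algebras form a category of fibrant objects in which every surjection is a fibration and whose homotopy category is the strong shape category, that is, the unsuspended asymptotic homotopy category of Connes and Higson. This settles a problem left open by Uuye, who obtained the suspension-stable version. The structure is the largest one whose weak equivalences lie between the homotopy equivalences and the shape equivalences. We also construct it equivariantly, and we describe what happens without separability.
\end{abstract}

\keywords{category of fibrant objects, strong shape, asymptotic morphisms, $C^*$-algebras}
\subjclass[2020]{Primary 46L85; Secondary 55U35, 55P55}

\maketitle
\tableofcontents

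\setcounter{section}{-1}
\section{Introduction}

The homotopy theory of $C^*$-algebras does not come from a Quillen model structure \cite{AG}, but it does fit Brown's weaker notion of a category of fibrant objects \cite{Br}. Building on work of Schochet \cite{Sc}, Uuye \cite{U} showed that the ordinary homotopy category, $K\!K$-theory and $E$-theory are all homotopy categories of such structures.

One theory is missing from this list. Shape theory for separable $C^*$-algebras was developed by Effros--Kaminker \cite{EK} and Blackadar \cite{Bl}. D\u{a}d\u{a}rlat \cite{D1} constructed its coherent refinement, the \emph{strong} shape category, and identified it with the asymptotic homotopy category of Connes--Higson \cite{CH}. Uuye points out in \cite[Introduction]{U} that no category of fibrant objects is known to describe it, in contrast with the case of compact metric spaces \cite{CaH,Ca}. He obtains instead its suspension-stable version, due to Thom \cite{Th}, as a \emph{stable} homotopy category \cite[\S2.5]{U}.

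In this paper we remove the stabilization. Our main result, Theorem~\ref{thm main}, says that \emph{the separable $C^*$-algebras form a category of fibrant objects, with the strong shape equivalences as weak equivalences and all surjections as fibrations, whose homotopy category is the strong shape category.} It holds equivariantly for every second countable locally compact group. Inverting the loop functor gives back Thom's category.

For the trivial group, we show that neither class of morphisms can be improved (Theorem~\ref{thm unique}). Consider any category of fibrant objects on the separable $C^*$-algebras whose weak equivalences lie between the homotopy equivalences and the shape equivalences. Then its fibrations are surjective and its weak equivalences are strong shape equivalences. If its weak equivalences are also closed under inductive limits, they are exactly the strong shape equivalences. The proof rests on a Whitehead theorem for strong shape (Theorem~\ref{thm Whitehead}).

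Without separability there are two candidates for a strong shape category, and they behave differently. The asymptotic category of Guentner--Higson--Trout \cite{GHT} is again the homotopy category of a category of fibrant objects (Theorem~\ref{thm GHT}), although not every surjection can be a fibration (Proposition~\ref{prop nonsep}). For the strong shape category defined by coherent systems, the corresponding statement fails already for abelian algebras (Proposition~\ref{prop coherent}).

Uuye's method of localizing at homology theories cannot see unstable information. We replace it by a recognition theorem, proved in Section~\ref{sec abstract} and applied in Section~\ref{sec cstar}. The analytic tools are the mapping cylinder of an asymptotic morphism and quasicentral approximate units, both familiar from $E$-theory \cite{CH,GHT}. The closest predecessors of our excision result, Proposition~\ref{prop excision}, are the comparison of an ideal with a mapping cone after suspension \cite{D2,GHT} and the asymptotic homotopy lifting theorems of Carri\'on--Schafhauser \cite{CS2} and Shulman \cite{Sh}. The Whitehead theorem is modelled on a criterion of Dydak--Nowak \cite{DN} for spaces.

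Other approaches begin by enlarging the category. Bunke--D\"unzinger \cite{BD} obtain an $\infty$-categorical refinement of the asymptotic category from an ind-completion, and Barnea--Joachim--Mahanta \cite{BJM} construct a model structure on projective systems for ordinary homotopy. We stay within $C^*$-algebras. Appendix~\ref{app} shows that the strong shape category is not the homotopy category of any model category.

\section{Recognizing a Homotopy Category}\label{sec abstract}

\subsection{Conventions}

A \emph{category of fibrant objects} is a category $\C$ with a terminal object and two classes of morphisms, the fibrations and the weak equivalences, subject to the following conditions.
\begin{itemize}
\item[(F)] Isomorphisms and morphisms to the terminal object are fibrations. Composites of fibrations are fibrations. Pullbacks of fibrations exist and are fibrations.
\item[(W)] The weak equivalences contain the isomorphisms and satisfy two-out-of-three.
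\item[(FW1)] Trivial fibrations, i.e.\ fibrations that are weak equivalences, are stable under pullback.
\item[(FW2)] Each diagonal factors as a weak equivalence $B\to B^I$ followed by a fibration $(d_0,d_1)\colon B^I\to B\times B$.
\end{itemize}
Such a $B^I$ is a \emph{path-object}. Morphisms $f_0,f_1\colon A\to B$ are \emph{right-homotopic} if $(f_0,f_1)$ lifts to a path-object. We write $\Ho(\C)$ for the localization at the weak equivalences. We use three facts from \cite{Br}.
\begin{itemize}
\item[(B1)] Each $f\colon A\to B$ factors through $Nf=A\times_BB^I$ as a section of a trivial fibration followed by a fibration.
\item[(B2)] The pullback of a weak equivalence along a fibration is a weak equivalence.
\item[(B3)] Each morphism of $\Ho(\C)$ has the form $ft^{-1}$ with $t$ a weak equivalence. Two parallel morphisms can be written with the same $t$.
\end{itemize}

\subsection{Covers}

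For the rest of this section, $\C$ is a category of fibrant objects in which all pullbacks exist, and $k\colon\C\to\D$ is a functor that inverts the weak equivalences. In particular, $k$ identifies right-homotopic morphisms.

\begin{defn}
A morphism $u$ of $\C$ is a \emph{$k$-equivalence} if $k(u)$ is invertible. It is a \emph{cover} if all its pullbacks are $k$-equivalences.
\end{defn}

Covers are closed under composition.

\begin{lem}\label{lem homotopic}
Let $q\colon X\to Y$ be a fibration and let $f_0,f_1\colon A\to Y$ be right-homotopic. Let $f_i'\colon A\times_{f_i}X\to X$ be the pullback of $f_i$ along $q$. Then $f_0'$ is a $k$-equivalence if and only if $f_1'$ is.
\end{lem}
\begin{proof}
Let $h\colon A\to Y^I$ be a right homotopy and put $M=(X\times X)\times_{Y\times Y}Y^I$. Factor the canonical map $X\to M$ as a weak equivalence $X\to X^I$ followed by a fibration. Then $X^I$ is a path-object of $X$.

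For $i=0,1$, the projection $M\to Y^I\times_{d_i}X$ is a pullback of $q$. Hence $X^I\to Y^I\times_{d_i}X$ is a fibration. It is trivial, because its composite with the trivial fibration $Y^I\times_{d_i}X\to X$ is the weak equivalence $d_i\colon X^I\to X$. Pulling back along $h$, we get trivial fibrations
\[
e_i\colon A\times_{Y^I}X^I\longrightarrow A\times_{f_i}X .
\]
The morphisms $f_0'e_0$ and $f_1'e_1$ are right-homotopic, so $k(f_0')k(e_0)=k(f_1')k(e_1)$.
\end{proof}

\begin{thm}\label{thm recognition}
Suppose that $k$ is the identity on objects and satisfies the following conditions.
\begin{itemize}
\item[(C1)] For every $x\colon A\to B$ in $\D$, there are a cover $u\colon A'\to A$ and a morphism $h\colon A'\to B$ with $x\,k(u)=k(h)$.
\item[(C2)] If $k(f_0)=k(f_1)$, there is a cover $u$ such that $f_0u$ and $f_1u$ are right-homotopic.
\end{itemize}
Then the $k$-equivalences and the fibrations of $\C$ define a category of fibrant objects, and $k$ induces an isomorphism from its homotopy category onto $\D$.
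\end{thm}
\begin{proof}
We first show that the pullback of a $k$-equivalence $f\colon A\to Y$ along a fibration $q\colon X\to Y$ is a $k$-equivalence. Applying (C1) to $k(f)^{-1}$ and then (C2), we find $g$ such that $fg$ is right-homotopic to a cover. Then $g$ is a $k$-equivalence, so we likewise find $h$ such that $gh$ is right-homotopic to a cover. Pulling $q$ back successively along $f$, $g$ and $h$ gives
\[
X_3\xrightarrow{\,h'\,}X_2\xrightarrow{\,g'\,}X_1\xrightarrow{\,f'\,}X .
\]
Here $f'g'$ is the pullback of $fg$ along $q$, and $g'h'$ is the pullback of $gh$ along the fibration $X_1\to A$. Both are $k$-equivalences by Lemma~\ref{lem homotopic}. Thus $k(g')$ has a left and a right inverse. So $k(g')$ is invertible, and hence so is $k(f')$.

The only axiom that needs proof is (FW1). Let $p\colon E\to B$ be a fibration and a $k$-equivalence, and let $f\colon A\to B$ be arbitrary. Since $Nf\to B$ is a fibration, $Nf\times_BE\to Nf$ is a $k$-equivalence by the first paragraph. The maps $A\to Nf$ and $A\times_BE\to Nf\times_BE$ are weak equivalences of $\C$, the latter by (B2). Hence $A\times_BE\to A$ is a $k$-equivalence.

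The induced functor from the new homotopy category to $\D$ is full by (C1). It is faithful by (B3) and (C2).
\end{proof}

\subsection{Enlarging the Fibrations}

\begin{defn}
A morphism $p\colon E\to B$ is \emph{excisive} if $A\times_BE\to A\times_BNp$ is a $k$-equivalence for every morphism $A\to B$.
\end{defn}

\begin{prop}\label{prop enlarge}
In Theorem~\ref{thm recognition}, the fibrations may be replaced by any larger class of excisive morphisms that satisfies \textup{(F)}.
\end{prop}
\begin{proof}
Again only (FW1) needs proof. If $p$ is an excisive $k$-equivalence, then $Np\to B$ is a trivial fibration for the structure of Theorem~\ref{thm recognition}. Hence both maps in $A\times_BE\to A\times_BNp\to A$ are $k$-equivalences.
\end{proof}

\section{Applications to the Strong Shape of $C^*$-algebras}\label{sec cstar}

Let $G$ be a second countable locally compact group. Let $\Calg_G$ be the category of $C^*$-algebras with a continuous $G$-action and equivariant $*$-homomorphisms, and let $\Csep_G$ be the full subcategory of separable algebras. We omit $G$ when it is trivial. For compact $K$ we write $B^K=C(K,B)$, and we put $I=[0,1]$. For $p\colon E\to B$, let
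\[
Np=\{(e,\omega)\in E\times B^I\mid\omega(0)=p(e)\},\qquad
Fp=\{(e,\omega)\in Np\mid\omega(1)=0\}.
\]
We regard $Np$ as an algebra over $B$ by means of $\omega(1)$.

The morphism $p$ is a \emph{Schochet fibration} if the natural map $E^I\to Np$ has a section in $\Calg_G$. The homotopy equivalences and the Schochet fibrations make $\Calg_G$ and $\Csep_G$ into pointed categories of fibrant objects, with path-objects $B^I$ and loop-objects $\Omega B=C_0(0,1)\otimes B$. This is proved in \cite[\S2.1]{U} for trivial $G$. That proof applies unchanged to spaces of equivariant $*$-homomorphisms.

\subsection{Asymptotic Homotopy Theory}

Let $\T B$ be the algebra of $G$-continuous elements of $C_b([0,\infty),B)$, and let
\[
\As B=\T B/C_0([0,\infty),B).
\]
The constant functions give a natural map $\alpha\colon B\to\As B$. There are also natural maps
\begin{equation}\label{eq interchange}
(\As^nB)^K\longrightarrow\As^n(B^K).
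\end{equation}

We recall the following from \cite[Chapter~2]{GHT}. Two morphisms $A\to\As^nB$ are \emph{$n$-homotopic} if they are the two ends of a morphism $A\to\As^n(B^I)$. This is an equivalence relation. The sets of classes form a direct system under composition with $\alpha\colon\As^nB\to\As^{n+1}B$. The limits $[[A,B]]$ are the morphism sets of a category $\AH_G$, in which the composite of $\varphi\colon A\to\As^nB$ and $\psi\colon B\to\As^mC$ is $\As^n(\psi)\varphi$. By \eqref{eq interchange}, homotopic morphisms into $\As^nB$ are $n$-homotopic.

Let $\sAH_G\subset\AH_G$ be the full subcategory of separable algebras. Then $\sAH$ is the category of Connes--Higson \cite[Theorem~2.16]{GHT}, which is equivalent to the strong shape category \cite[Theorem~3.5]{D1}.

\begin{defn}
A morphism of $\Calg_G$ is an \emph{asymptotic equivalence} if it is invertible in $\AH_G$. In $\Csep$ we also call it a \emph{strong shape equivalence}.
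\end{defn}

We apply Section~\ref{sec abstract} to the canonical functors $\Calg_G\to\AH_G$ and $\Csep_G\to\sAH_G$. For a morphism $\varphi\colon A\to\As B$, put
\[
M_\varphi=\{(a,\xi)\in A\times\T B\mid \xi\text{ lifts }\varphi(a)\},\qquad
u_\varphi(a,\xi)=a,\qquad h_\varphi(a,\xi)=\xi(0).
\]
We call the surjection $u_\varphi$ an \emph{elementary cover}.

If $A$ is separable, then $\varphi$ factors through $\As B_0$ for a separable invariant subalgebra $B_0\subset B$: take the one generated by the values of lifts of a dense sequence in $\varphi(A)$. When working in $\Csep_G$ we replace $B$ by $B_0$, so that $M_\varphi$ is separable.

\begin{lem}\label{lem cover}
The morphism $u_\varphi$ is a cover, and $\varphi u_\varphi$ is $1$-homotopic to $\alpha h_\varphi$.
\end{lem}
\begin{proof}
The pullback of $u_\varphi$ along $g$ is $u_{\varphi g}$. So for the first claim it suffices to show that $u_\varphi$ is an asymptotic equivalence. Define equivariant endomorphisms of $M_\varphi$ by
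\[
\theta_s(a,\xi)=\bigl(a,\xi(\max(s,\cdot))\bigr),\qquad s\ge0 .
\]
They depend point-norm continuously on $s$, since $\xi$ is uniformly continuous on compact intervals. We have $\theta_0=\id$ and $u_\varphi\theta_s=u_\varphi$. Moreover $\theta_s\to0$ pointwise on $\ker u_\varphi=C_0([0,\infty),B)$ as $s\to\infty$.

Hence the induced morphism $M_\varphi\to\As M_\varphi$ has the form $\sigma u_\varphi$, where $\sigma\colon A\to\As M_\varphi$ satisfies $\As(u_\varphi)\sigma=\alpha$. The family $\theta_{rs}$, $r\in I$, is a $1$-homotopy from $\alpha$ to $\sigma u_\varphi$. Thus $\sigma$ is inverse to $u_\varphi$.

Finally, $(a,\xi)\mapsto\xi(rs)$ is a $1$-homotopy from $\alpha h_\varphi$ to $\varphi u_\varphi$.
\end{proof}

\begin{lem}\label{lem C12}
Conditions \textup{(C1)} and \textup{(C2)} hold for $\Calg_G\to\AH_G$ and for $\Csep_G\to\sAH_G$. The covers can be taken to be finite composites of elementary covers, and the right homotopies to be ordinary homotopies.
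\end{lem}
\begin{proof}
(C1) Let $x$ be represented by $\varphi\colon A\to\As(\As^{n-1}B)$ with $n\ge1$. By Lemma~\ref{lem cover} and \eqref{eq interchange}, the composite $xu_\varphi$ is represented by $h_\varphi\colon M_\varphi\to\As^{n-1}B$. Now use induction on $n$.

(C2) Let $H\colon A\to\As(\As^{n-1}(B^I))$ be an $n$-homotopy from $\alpha^nf_0$ to $\alpha^nf_1$ with $n\ge1$, where $\alpha^n\colon B\to\As^nB$ is the iterated inclusion of constants. Put $e_i=\As^{n-1}(\ev_i)$. For $(a,\xi)\in M_H$ we have
\[
\lim_{s\to\infty}e_i(\xi(s))=\alpha^{n-1}f_i(a).
\]
Letting $s$ run through $[0,\infty]$ gives an ordinary homotopy from $e_ih_H$ to $\alpha^{n-1}f_iu_H$. Since $h_H$ is an $(n-1)$-homotopy from $e_0h_H$ to $e_1h_H$, the morphisms $\alpha^{n-1}f_0u_H$ and $\alpha^{n-1}f_1u_H$ are $(n-1)$-homotopic. After $n$ such steps we reach an ordinary homotopy.
\end{proof}

\begin{thm}\label{thm GHT}
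The asymptotic equivalences and the Schochet fibrations make $\Calg_G$ and $\Csep_G$ into pointed categories of fibrant objects. Their homotopy categories are $\AH_G$ and $\sAH_G$.
\end{thm}
\begin{proof}
Combine Theorem~\ref{thm recognition} and Lemma~\ref{lem C12}.
\end{proof}

\subsection{Surjections as Fibrations}

\begin{lem}\label{lem pullback}
The functor $\As$ preserves pullbacks along surjections.
\end{lem}
\begin{proof}
Let $p\colon E\to B$ be surjective and let $f\colon A\to B$. The map $\As(A\times_BE)\to\As A\times_{\As B}\As E$ is clearly injective. If $(a_s,e_s)$ represents an element of the target, then $f(a_s)-p(e_s)$ lies in $C_0([0,\infty),B)$. Lift it to $C_0([0,\infty),E)$ and add the lift to $e_s$. This gives a preimage.
\end{proof}

\begin{prop}\label{prop excision}
Every surjection $p\colon E\to B$ in $\Csep_G$ is excisive.
\end{prop}
\begin{proof}
Let $J=\ker p$. There is a norm-continuous approximate unit $(u_s)_{s\ge0}$ of $J$, consisting of positive contractions, which asymptotically commutes with $E$ and is asymptotically $G$-invariant, uniformly on compact subsets of $G$. (Interpolate linearly in the sequence given by \cite[Lemma~1.4]{Ka}.) The function $1-u_s$ defines an invariant positive contraction $v\in\As(E^+)$ that commutes with $\alpha(E)$. So we have a morphism
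\[
\Theta\colon E^I=C(I)\otimes E\longrightarrow\As E,\qquad g\otimes e\longmapsto g(v)\alpha(e).
\]
Checking on elementary tensors, we find that
\begin{equation}\label{eq Theta}
\As(p)\Theta=\alpha\,p\,\ev_1,\qquad
\Theta=\alpha\,\ev_0\ \text{ on }J^I\text{ and on constant paths}.
\end{equation}

Define $m\colon E^I\to(E^I)^{I\times I}$ by $m(\eta)(r,\tau)(t)=\eta\bigl((1-r+r\tau)t\bigr)$. Composing with $\Theta^{I\times I}$ and \eqref{eq interchange} gives $H\colon E^I\to\As(E^{I\times I})$. The definition and \eqref{eq Theta} give the following properties.
\begin{enumerate}
\item[(a)] The image of $H(\eta)$ in $\As(B^{I\times I})$ is $\alpha$ of the function $(r,\tau)\mapsto p\eta(1-r+r\tau)$.
\item[(b)] If $\eta\in J^I$ and $\eta(0)=0$, then $\Theta(\eta)=0$ and $H(\eta)=0$.
\item[(c)] At $r=0$, the element $H(\eta)$ is constant in $\tau$, with value $\Theta(\eta)$.
\item[(d)] At $(r,\tau)=(1,0)$, it is $\alpha(\eta(0))$.
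\end{enumerate}

Now let $f\colon A\to B$. Put $P=A\times_BE$ and $Q=A\times_BNp$, and let $i\colon P\to Q$ be the natural map. Consider
\[
R=\{(a,\eta)\in A\times E^I\mid p\eta(1)=f(a)\},\qquad
\pi\colon R\to Q,\quad\pi(a,\eta)=(a,\eta(0),p\eta).
\]
The map $\pi$ is surjective: lift a path in $B$ to $E$ and correct its initial value by a constant in $J$. Its kernel consists of the pairs $(0,\eta)$ with $\eta$ as in (b).

By \eqref{eq Theta} and Lemma~\ref{lem pullback}, the formula $(a,\eta)\mapsto(\alpha(a),\Theta(\eta))$ defines a morphism $R\to\As P$. By (b) it descends to $\rho\colon Q\to\As P$, and $\rho i=\alpha$ by \eqref{eq Theta}.

Similarly, by (a) at $\tau=1$ and Lemma~\ref{lem pullback}, the formula $(a,\eta)\mapsto(\alpha(a),H(\eta))$ defines a morphism $R\to\As(R^I)$. Here $r$ is the homotopy parameter and $\tau$ is the path variable of $R$. By (b), its composite with $\As(\pi^I)$ descends to a $1$-homotopy $Q\to\As(Q^I)$. At $r=0$ this is $\As(i)\rho$, by (c). At $r=1$ it is $\alpha$, by (a) and (d). Hence $\rho$ is inverse to $i$ in $\sAH_G$.
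\end{proof}

\begin{thm}\label{thm main}
The category $\Csep_G$ is a pointed category of fibrant objects with weak equivalences the asymptotic equivalences and fibrations all surjections. Its homotopy category is $\sAH_G$. For trivial $G$, this is the strong shape category.
\end{thm}
\begin{proof}
The surjections satisfy (F). They include the Schochet fibrations: for $b\in B$, a lift to $E^I$ of $(0,t\mapsto tb)\in Np$ ends at a preimage of $b$. Now apply Theorem~\ref{thm GHT} and Propositions~\ref{prop enlarge} and~\ref{prop excision}.
\end{proof}

The general theory now applies to arbitrary extensions, with no suspension.

\begin{cor}
Let $p\colon E\to B$ be a surjection in $\Csep_G$ with kernel $J$.
\begin{enumerate}
\item The inclusion $J\to Fp$ is an asymptotic equivalence. For every $D\in\Csep_G$ there is an exact sequence of pointed sets
\[
\cdots\to[[D,\Omega E]]\to[[D,\Omega B]]\to[[D,J]]\to[[D,E]]\to[[D,B]].
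\]
\item If $B\cong0$ in $\sAH_G$, then $J\to E$ is an asymptotic equivalence.
\item Suppose that a map of diagrams in $\Csep_G$ from $A\to B\leftarrow E$ to $A'\to B'\leftarrow E'$ consists of asymptotic equivalences, and that $E'\to B'$ is also surjective. Then $A\times_BE\to A'\times_{B'}E'$ is an asymptotic equivalence.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is Proposition~\ref{prop excision} with $A=0$, together with the fibre sequence of \cite[Section~4]{Br}. Part (2) is (B2). Part (3) is the cogluing lemma for categories of fibrant objects \cite[Section~II.8]{GJ}.
\end{proof}

\begin{rem}
For trivial $G$, inverting $\Omega$ gives the category with morphism sets
\[
\varinjlim_k\,[[\Omega^{n+k}A,\Omega^{m+k}B]].
\]
This is Thom's category, the one obtained in \cite[\S2.5]{U}. The weak equivalences used there are the maps inverted by all homology theories, and they form a strictly larger class than ours. For instance, let $X$ be a finite acyclic complex with nontrivial fundamental group, and let $A=C_0(X\setminus\{x\})$. Then $\Omega A$ is contractible, but $A$ has nontrivial shape.
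\end{rem}

\subsection{A Whitehead Theorem}

From now on $G$ is trivial. Every separable $C^*$-algebra is the limit of a \emph{shape system}, a sequence with semiprojective connecting maps \cite[Theorem~4.3]{Bl}. A $*$-homomorphism induces a morphism of shape systems, regarded as ind-objects of the ordinary homotopy category. It is a \emph{shape equivalence} if this morphism is invertible. We need two facts.
\begin{itemize}
\item[(S1)] A homotopy invariant functor from $\Csep$ to sets that preserves sequential inductive limits inverts shape equivalences. This is immediate from the definition.
\item[(S2)] Strong shape equivalences are shape equivalences; see \cite{D1} and \cite[Theorem~4.3]{CS1}.
\end{itemize}

\begin{defn}
An \emph{open system} $R$ in $n$ variables is a finite set of inequalities
\[
\|P(x_1,\dots,x_n)\|<c,
\]
where $c>0$ and $P$ is a noncommutative $*$-polynomial without constant term. We write $R(A)\subset A^n$ for the open set of solutions in $A$.
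\end{defn}

\begin{lem}\label{lem R}
The functor $R$ preserves pullbacks, and $R(A^K)=\Map(K,R(A))$ for compact $K$. The homotopy groups of $R(A)$, and the sets of free homotopy classes $[K,R(A)]$ for finite complexes $K$, commute with sequential inductive limits in $A$.
\end{lem}
\begin{proof}
The first sentence is clear. Let $A=\varinjlim A_l$. Since $R(A)$ is open, a map $K\to R(A)$ is homotopic to a piecewise linear map whose vertices come from some $A_l^n$. If the map already has this form on a subcomplex, we can keep it fixed there, together with given lifts of its vertices. The piecewise linear map lifts to $A_l^n$. Norms decrease to their limits along the system, so by compactness the lift lands in $R(A_{l'})$ for some $l'\ge l$. Applying this to maps gives surjectivity, and applying it to homotopies gives injectivity.
\end{proof}

For $t\colon A\to B$, let $\delta_t\colon A\to A\times_BB^I\times_BA$ be the map $a\mapsto(a,t(a),a)$.

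\begin{thm}\label{thm Whitehead}
For $t\colon A\to B$ in $\Csep$, the following are equivalent.
\begin{enumerate}
\item The morphism $t$ is a strong shape equivalence.
\item Both $t$ and $\delta_t$ are shape equivalences.
\item The map $R(t)$ is a weak homotopy equivalence for every open system $R$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). The map $\delta_t$ is a section of a pullback of the trivial fibration $Nt\to B$. So it is a strong shape equivalence by Theorem~\ref{thm main}. Now use (S2).

(2)$\Rightarrow$(3). Write $g\colon X\to Y$ for $R(t)$. By (S1) and Lemma~\ref{lem R}, the map $[K,X]\to[K,Y]$ is bijective for all finite $K$, and $X\to X\times_YY^I\times_YX$ is bijective on $\pi_0$. Fix $x\in X$. For a loop $\omega$ at $g(x)$, a path from $(x,\omega,x)$ to the diagonal exhibits $[\omega]$ as the image of a loop at $x$. So $g$ is surjective on $\pi_1$.

A based sphere that is freely null-homotopic is trivial, so $g$ is injective on all homotopy groups. Every class in $\pi_k(Y,g(x))$ comes from the component of $x$ up to free homotopy, that is, up to the action of $\pi_1(Y,g(x))$. Surjectivity on $\pi_1$ now gives surjectivity on $\pi_k$.

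(3)$\Rightarrow$(1). We first construct a right inverse of $t$ in $\sAH$. Let $b=(b_k)$ be a dense sequence in $B$. Enumerate the inequalities $\|P\|<c$ satisfied by $b$, with $c$ rational and the coefficients of $P$ in $\mathbb Q[i]$. Let $R_n$ consist of those among the first $n$ that involve only $x_1,\dots,x_n$. By (3), the homotopy fibre
\[
\Phi_n=\{(a,\omega)\in R_n(A)\times R_n(B^I)\mid\omega(0)=t(a),\ \omega(1)=(b_1,\dots,b_n)\}
\]
is nonempty and path-connected. Choose points $z_n\in\Phi_n$. Join $z_n$ to the projection of $z_{n+1}$ by a path in $\Phi_n$, parametrized by $[n,n+1]$.

The $k$-th coordinates of these paths form continuous functions on $[k,\infty)$, with values in $A$ and in $B^I$. Each listed inequality holds for all large parameters. So these functions are bounded, and their classes $a_k\in\As A$ and $\omega_k\in\As(B^I)$ satisfy
\[
\|P(a)\|\le\|P(b)\|,\qquad\|P(\omega)\|\le\|P(b)\|
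\]
for all $P$. Hence $b_k\mapsto a_k$ extends to a morphism $\sigma\colon B\to\As A$, and $b_k\mapsto\omega_k$ extends to a $1$-homotopy from $\As(t)\sigma$ to $\alpha$. Thus $t\sigma=\id$ in $\sAH$.

By Lemma~\ref{lem R}, the map $\delta_t$ also satisfies (3), so it too has a right inverse in $\sAH$. The two projections $A\times_BB^I\times_BA\to A$ are left inverses of $\delta_t$, so they agree in $\sAH$. Since $t\sigma t=t$, Lemma~\ref{lem C12} gives a cover $u\colon A'\to A$ and a morphism $h\colon A'\to A$ such that $\sigma tu=h$ in $\sAH$ and $th$ is homotopic to $tu$. Then $(h,u)$ lifts to $A\times_BB^I\times_BA$. Hence $h=u$ in $\sAH$, and $\sigma t=\id$.
\end{proof}

\begin{cor}\label{cor limits}
The inductive limit of a sequence of strong shape equivalences, formed in the category of arrows, is a strong shape equivalence.
\end{cor}
\begin{proof}
Condition (3) passes to the limit by Lemma~\ref{lem R}.
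\end{proof}

\subsection{Maximality and Uniqueness}

\begin{lem}\label{lem kernel}
Consider any structure of a category of fibrant objects on $\Csep$ or $\Calg$ in which homotopy equivalences are weak equivalences. If $p\colon E\to B$ is a fibration, then $\ker p\to Fp$ is a weak equivalence.
\end{lem}
\begin{proof}
Let $CB=\{\omega\in B^I\mid\omega(1)=0\}$. The projection $Fp\to CB$ is a pullback of $p$, hence a fibration. The pullback along it of the homotopy equivalence $0\to CB$ is $\ker p\to Fp$. Apply (B2).
\end{proof}

\begin{thm}\label{thm unique}
Let $\W$ and $\F$ be the weak equivalences and the fibrations of any structure of a category of fibrant objects on $\Csep$. Suppose that $\W$ contains the homotopy equivalences.
\begin{enumerate}
\item If the morphisms in $\W$ induce isomorphisms on $K$-theory, then $\F$ consists of surjections.
\item If $\W$ consists of shape equivalences, then it consists of strong shape equivalences.
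\item If $\W$ is closed under sequential inductive limits, then it contains all strong shape equivalences.
\end{enumerate}
In particular, the structure of Theorem~\ref{thm main} is the largest one whose weak equivalences lie between the homotopy equivalences and the shape equivalences. Among these structures, its class of weak equivalences is the only one closed under sequential inductive limits.
\end{thm}
\begin{proof}
(1) Let $p\colon E\to B$ be in $\F$. Lemma~\ref{lem kernel} and the extension $\Omega B\to Fp\to E$ show that
\begin{equation}\label{eq K}
K_*(\ker p)\to K_*(E)\text{ is bijective if and only if }K_*(B)=0 .
\end{equation}
Suppose that a positive contraction $b\in B$ is not in $p(E)$. Pull $p$ back along the morphism $C_0(0,1]\to B$ defined by $b$. This gives a fibration $E'\to C_0(0,1]$ that is not surjective. By the Stone--Weierstrass theorem its image lies in
\[
A=\{g\in C_0(0,1]\mid g(s)=g(s')\}
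\]
for some $0\le s<s'\le1$, where $g(0)=0$. Pulling back to $A$ gives a fibration $E'\to A$ with the same source and the same kernel. This contradicts \eqref{eq K}, since $K_*(C_0(0,1])=0$ and $K_1(A)\cong\mathbb Z$.

(2) Let $p\colon E\to B$ be in $\W\cap\F$. Its pullback $E\times_BB^I\times_BE\to Np$ is in $\W$. The composite of this map with $\delta_p$ is the homotopy equivalence $E\to Np$, so $\delta_p\in\W$. By Theorem~\ref{thm Whitehead}, $p$ is a strong shape equivalence. By (B1) for the given structure, so is every morphism in $\W$.

(3) By two-out-of-three, a morphism homotopic to one in $\W$ is in $\W$. Define $M_\varphi^n$ as $M_\varphi$ was defined, but with functions on $[n,\infty)$. The restriction $M_\varphi\to M_\varphi^n$ is a homotopy equivalence, by the homotopy $(\theta_s)_{0\le s\le n}$ from the proof of Lemma~\ref{lem cover}. The inductive limit of these restrictions is $u_\varphi$. So elementary covers lie in $\W$.

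Let $t\colon A\to B$ be a strong shape equivalence. By Lemma~\ref{lem C12}, some composite $u\colon B'\to B$ of elementary covers factors through $t$ up to homotopy, and so lifts to $Nt$. Hence the projection $q\colon P=B'\times_BNt\to B'$ has a section $s$. The other projection $P\to Nt$ is a composite of elementary covers. So $q$ is a strong shape equivalence, and it suffices to show that $q\in\W$.

We have $sq=\id$ in $\sAH$. By Lemma~\ref{lem C12}, $sqv$ is homotopic to $v$ for some $v\in\W$, and therefore $sq\in\W$. In the category of arrows, $s$ is a retract of $sq$. A retract is the inductive limit of a constant sequence along an idempotent. Thus $s\in\W$, and so $q\in\W$.

The last assertions follow from (1)--(3), Corollary~\ref{cor limits}, (S2), and (S1) applied to $K$-theory.
\end{proof}

Thom's stable category is universal for homotopy invariance and excision \cite{Th}, and this is how it is identified in \cite{U}. The unstable analogue is false: in (3), it is not enough to assume instead that all surjections are fibrations.

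\begin{ex}
Let $X(A)$ be the compact space of all $*$-homomorphisms $A\to\Co$, based at $0$. Let $Z$ be the pseudo-arc, a nondegenerate inverse limit of arcs in which every path is constant. Then the set-valued functor $\Psi(A)=\Map(X(A),Z)$ is homotopy invariant.

If $E\to B$ is surjective with kernel $J$, then $X(A\times_BE)$ is the pushout $X(A)\cup_{X(B)}X(E)$. Indeed, a character either vanishes on $J$ or is the unique extension of a nonzero character of $J$. So $\Psi$ preserves pullbacks along surjections.

It follows that the strong shape equivalences inverted by $\Psi$, together with all surjections, define a category of fibrant objects on $\Csep$. The unital map $\Co\to C(Z)$ is a strong shape equivalence by Corollary~\ref{cor limits}. It is not inverted by $\Psi$, because $\id_Z$ is not constant.
\end{ex}

\subsection{Nonseparable Algebras}

Theorem~\ref{thm GHT} needs no separability. Theorem~\ref{thm main} does.

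\begin{prop}\label{prop nonsep}
Let $S$ be an uncountable set. The split surjection $p\colon c_0(S)^+\to\Co$ is not a fibration in any category of fibrant objects on $\Calg$ whose weak equivalences are the asymptotic equivalences.
\end{prop}
\begin{proof}
Otherwise, by Lemma~\ref{lem kernel}, the inclusion $c_0(S)\to Fp$ has an inverse in $\AH$, represented by some $\rho\colon Fp\to\As^nc_0(S)$. For $k\in S$, let $e_k\in c_0(S)$ be the corresponding minimal projection and $\chi_k$ the corresponding character. The element $x=(1,t\mapsto1-t)$ of $Fp$ satisfies $xe_k=e_k$ for all $k$.

Each element of $\As^nc_0(S)$ is killed by $\As^n(\chi_k)$ for all but countably many $k$. This follows by induction on $n$, by evaluating a lift at rational parameters. Choose $k$ with $\As^n(\chi_k)\rho(x)=0$. Then $\As^n(\chi_k)\rho(e_k)=0$. Hence the composite
\[
\Co\xrightarrow{\,e_k\,}c_0(S)\longrightarrow Fp\xrightarrow{\,\rho\,}c_0(S)\xrightarrow{\,\chi_k\,}\Co
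\]
is both zero and the identity in $\AH$. This is impossible, since $K_0$ factors through $\sAH$.
\end{proof}

For compact Hausdorff spaces there is also the strong shape category defined by coherent systems \cite{Ma}. If $Y$ is the limit of a cofinite directed system $(K_\lambda,p_{\lambda\mu})$ of compact polyhedra, a strong shape morphism $X\to Y$ is a path component of $\holim_\lambda\Map(X,K_\lambda)$. It is represented by maps $f_\lambda\colon X\to K_\lambda$, homotopies $f_{\lambda\mu}$ from $p_{\lambda\mu}f_\mu$ to $f_\lambda$, and higher homotopies. The pointed version is defined in the same way.

\begin{prop}\label{prop coherent}
There is a pointed strong shape morphism $x\colon X\to Y$ of compact Hausdorff spaces that is not of the form $u^{-1}h$, with $Y'$ compact Hausdorff, $h\colon X\to Y'$ continuous and $u\colon Y\to Y'$ a continuous strong shape equivalence. Hence no category of fibrant objects on the abelian $C^*$-algebras has this strong shape functor as its localization functor.
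\end{prop}
\begin{proof}
The second assertion follows from the first by (B3) and Gelfand duality.

Let $H_n$ be a wedge of $n$ circles of length one, with free fundamental group $\Gamma_n=\langle g_1,\dots,g_n\rangle$ and universal covering tree $T_n$. Let $H=\varprojlim H_n$, where the bonding maps collapse the last circle. Regard $S=\varprojlim\Gamma_n$ as a discrete set, with elements $w=(w_n)$. Let $X$ be its one-point compactification, based at infinity. Put $Y=H\vee X$, and let $j\colon X\to Y$ be the inclusion. Then $Y$ is the limit of the polyhedra $K_\lambda=H_n\sqcup L$, where $\lambda=(n,L)$ and $L\subset S$ is finite. The projection $p_\lambda$ sends $S\setminus L$ to the base point.

Put $f_\lambda=p_\lambda j$. For $\lambda=(n,L)\le\mu=(n',L')$, let $f_{\lambda\mu}$ run through the loop $w_n$ at each $w\in L'\setminus L$ and be stationary elsewhere. These homotopies satisfy the cocycle condition up to homotopy. The pointed mapping spaces from $X$ to $K_\lambda$ have no homotopy above degree one, since $X$ is profinite and $K_\lambda$ is a graph. So the data define a pointed strong shape morphism $x$. Stationary homotopies would define $j$.

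Suppose that $x=u^{-1}h$, and forget base points. Represent $u^{-1}$ by $(r_\lambda,r_{\lambda\mu},\dots)$, and abbreviate $(n,\emptyset)$ to $n$. There are homotopies $\eta_\lambda\colon r_\lambda h\simeq f_\lambda$ and $\eta'_\lambda\colon r_\lambda uj\simeq f_\lambda$. Up to homotopy, they intertwine the $r_{\lambda\mu}$ with the $f_{\lambda\mu}$ and with the stationary homotopies, respectively.

For a homotopy from a compact space to $H_n$, the lifts of its tracks to $T_n$ have bounded diameter. Choose an integer $c_n$ that is such a bound for $\eta_n$, $\eta_n'$ and $r_{1n}$. Put $m_n=4c_n+n$, and define $w\in S$ by
\[
w_1=1,\qquad w_n=w_{n-1}\,g_1^{m_n}g_ng_1^{-m_n}.
\]
The clopen set $Z=r_{(n,\{w\})}^{-1}(w)\subset Y'$ does not depend on $n$, and it contains $h(w)$ and $uj(w)$. We have $u^{-1}(Z)=\{w\}$, and $u$ induces a bijection on clopen sets. So $Z$ is connected.

On $Z$, the homotopy $r_{n,(n,\{w\})}$ starts at the constant map to the base point. Lifting it from the vertex $1$ gives a lift $\tilde r_n\colon Z\to T_n$ of $r_n$. At the point $w$, the intertwining properties of $\eta$ and $\eta'$ give
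\[
d\bigl(\tilde r_nh(w),w_n\bigr)\le c_n,\qquad d\bigl(\tilde r_nuj(w),1\bigr)\le c_n .
\]
So the connected set $\tilde r_n(Z)$ passes within $c_n$ of every vertex on the geodesic from $1$ to $w_n$. One such vertex is $w_{n-1}g_1^{m_n}$, whose image under the $1$-Lipschitz map $T_n\to T_1=\Rl$ is $m_n$. Hence $p_{1n}r_n|_Z$ has a lift to $\Rl$ whose image has diameter at least $m_n-2c_n$. Using $r_{1n}$, we get a lift of $r_1|_Z$ whose image has diameter at least $m_n-4c_n=n$.

This holds for every $n$. But $Z$ is compact and connected, so the images of all lifts of $r_1|_Z$ have the same finite diameter. This is a contradiction.
\end{proof}

\appendix
\section{No Model Category for Strong Shape}\label{app}

Andersen and Grodal used compactness of the spectrum to show that the loop functor on the ordinary homotopy category has no left adjoint; see \cite{AG} and \cite[Appendix~A]{U}. The following variant of their argument makes no reference to fibrations, and it applies to strong shape.

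\begin{thm}
Let $\W$ be a class of shape equivalences in $\Csep$ that contains the homotopy equivalences. Then $\mathbf L=\Csep[\W^{-1}]$ is not equivalent to the homotopy category of any Quillen model category. In particular, neither is the strong shape category.
\end{thm}
\begin{proof}
The homotopy category of a model category has weak pushouts, and $\mathbf L$ has a zero object. So it suffices to find a morphism with no weak cokernel. Let $D=C_0(\Rl)\oplus C_0(\Rl)$ and let $j\colon C_0(\Rl)\to D$ be the first inclusion. Both algebras are semiprojective \cite{Lo}. For semiprojective $A$, the functor $[A,-]$ of ordinary homotopy classes preserves sequential inductive limits \cite[Section~3]{Bl}. It therefore inverts $\W$ by (S1), and Yoneda's lemma gives $\mathbf L(A,B)=[A,B]$.

Suppose that $c\colon D\to Q$ is a weak cokernel of $j$. Then $c$ is represented by a $*$-homomorphism with $cj$ null-homotopic. We have $X(D)=S^1\vee S^1$, with fundamental group $\langle a,b\rangle$, and $X(j)$ collapses the circle $b$. Thus $X(c)\colon X(Q)\to S^1\vee S^1$ lifts to the covering that consists of a line with a circle attached at each integer. By compactness, it factors through a finite connected subgraph $\Gamma$ of this covering.

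By (S1), the functors $[X(-),\Gamma]$ and $[X(-),S^1\vee S^1]$ of pointed homotopy classes descend to $\mathbf L$, and so does the natural transformation between them. Consequently, if a $*$-homomorphism $x\colon D\to C_0(\Rl)$ factors through $c$ in $\mathbf L$, then the class of the loop $X(x)$ lies in the image of $\pi_1(\Gamma)$. Let $x$ be given by the loop $a^nba^{-n}$. Then $xj$ is null-homotopic, so $x$ factors through $c$. But for large $n$ this loop is not in the image of $\pi_1(\Gamma)$, a contradiction.

The last assertion follows from Theorem~\ref{thm main} and (S2).
\end{proof}

\end{document}
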